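\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amsthm,amssymb}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{coro}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\xx}{\mathbf{x}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\Id}{\mathrm{Id}}
\DeclareMathOperator{\Ent}{Ent}
\DeclareMathOperator{\KL}{KL}
\DeclareMathOperator{\codim}{codim}

\title{Sublinear dimension of optimal plans and a Dulong--Petit law for multi-marginal optimal transport with Coulomb cost}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study $N$-marginal optimal transport with Coulomb cost in $\R^3$, for a bounded, compactly supported density and large $N$. We prove that every optimal plan is concentrated on a rectifiable subset of $\R^{3N}$ of dimension $O(N^{12/13}\log N)$, and that its mean dimension is $O(N^{4/5}\log N)$. This rigidity persists at positive temperature. Entropic regularization at temperature $T$ raises the minimum by
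$$
\big(\tfrac32+o(1)\big)\,N\,T\log\tfrac1T
$$
as $T\to0$ and $N\to\infty$, with no relation required between the two limits. This is the free energy of a harmonic solid, obtained without assuming crystallization or any non-degeneracy. Both results follow from a unique continuation estimate for the interaction matrix of point dipoles.
\end{abstract}

\section{Introduction}

The strongly correlated limit of density functional theory is a multi-marginal optimal transport (MMOT) problem \cite{BDG,CFK}. Given a probability density $\rho$ on $\R^3$, one minimizes the mean of
$$
c(\xx)=\sum_{1\le i<j\le N}\frac1{|x_i-x_j|},\qquad \xx=(x_1,\dots,x_N),
$$
over the set $\Pi(\rho)$ of probability measures on $\R^{3N}$ whose $N$ one-point marginals equal $\rho$. Seen through a few electrons, an optimal plan becomes independent as $N\to\infty$ \cite{CFP}. Carlier, Friesecke and V\"ogler \cite{CFV} found the universal corrections to independence at finite $N$, by writing every symmetric plan as a unique mixture of urns. They also pointed out the contrast with two-marginal transport, where optimal plans live on low-dimensional sets. Their representation leaves open how large the set of urns in an optimal mixture is. The question addressed here is whether the sparsity of two-marginal transport survives when $N$ is large.

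We work in units in which the electron density is at most one:
\begin{equation}\label{H}
N\rho\le1,\qquad \operatorname{supp}\rho\subset\overline B_R,\qquad R^3=\kappa N .
\end{equation}
All constants depend on $\kappa$ only. A fixed density bounded by $M$ and supported in $\overline B_{R_0}$ satisfies \eqref{H} after dilation by $(MN)^{1/3}$, with $\kappa=MR_0^3$ for every $N$. For a temperature $T\ge0$ we put
\begin{equation}\label{FT}
F_T=\min_{\gamma\in\Pi(\rho)}\Big\{\int c\dd\gamma+T\Ent(\gamma)\Big\},\qquad
\Ent(\gamma)=\int\log\frac{\mathrm d\gamma}{\mathrm d\rho^{\otimes N}}\dd\gamma ,
\end{equation}
where the entropy term is omitted if $T=0$. Minimizers for $T=0$ are called optimal plans.

\smallskip
{\bf Dimension of optimal plans.} In Seidl's picture of strictly correlated electrons \cite{Se}, one electron determines all the others. This is correct for $N=2$ \cite{BDG,CFK} and on the line \cite{CDD}. It can fail for $N=3$ and a smooth density in $\R^3$ \cite{OAI}, and radial densities can have optimal plans of dimension larger than three \cite{Pa13}. On finite state spaces sparse optimizers always exist \cite{FV}, by a counting argument which gives no dimension bound in the continuum. The standard tool in the continuum is the signature bound of Pass \cite{Pa12}. For the Coulomb cost it is never smaller than $N/3$, as we explain below Theorem \ref{T:dim}. The dimension of optimal plans is also the subject of the recent preprint \cite{BF}, which we have not been able to consult in full. We know of no published bound that is sublinear in $N$.

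\smallskip
{\bf Entropic regularization.} The problem with $T>0$ is the one solved by Sinkhorn's algorithm \cite{BCN}, and $F_T\to F_0$ as $T\to0$ \cite{GKR}. For smooth costs, Nenna and Pegon \cite{NP}, extending \cite{CPT}, bound $F_T-F_0$ above and below by multiples of $T\log\frac1T$. Their lower bound again rests on the signature, so the two coefficients would differ by order $N$ for the Coulomb interaction. Their remainders are estimated at fixed $N$.

\smallskip
{\bf Main results.} Our first result (Theorem \ref{T:dim}) is that all optimal plans are concentrated on one rectifiable set, whose dimension is at most
$$
C\,N^{12/13}\log N .
$$
The local dimension, averaged over any optimal plan, is at most $CN^{4/5}\log N$. Thus only a polynomially small fraction of the $3N$ coordinates can vary freely.

A statement on dimension concerns infinitesimal scales at fixed $N$, whereas in bulk matter $N\to\infty$ comes first. Our second result (Theorem \ref{T:DP}) covers this regime. For all $N\ge2$ and $0<T<1$,
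\begin{equation}\label{introDP}
\big(\tfrac32-C\eta\big)\,T\log\tfrac1T\ \le\ \frac{F_T-F_0}{N}\ \le\ \tfrac32\,T\log\tfrac1T+CT ,
\end{equation}
where
\begin{equation}\label{eta}
\eta=N^{-1/12}+\big(\log\tfrac1T\big)^{-1/7}.
\end{equation}
The coefficient $\frac32$ is that of a solid in which each particle vibrates harmonically in three directions. An extensive number of flat directions would lower it. The estimate applies in particular to the uniform electron gas \cite{LLS,CP} in the thermodynamic limit, whose ground state is not known to be a crystal.

\smallskip
{\bf The mechanism.} A flat direction is a null vector of $W-D$. Here $W$ is the interaction matrix of dipoles placed at the electrons, and $D$ is block diagonal and contains the unknown Kantorovich potential. We show that on a subspace of small codimension, and in an exponentially weighted norm, $W$ acts like a \emph{large} invertible block diagonal matrix, which $D$ cannot cancel.

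The proof uses Faddeev's Green function \cite{Fa}, familiar from inverse problems \cite{SU}. Complex frequencies were used by Thomas \cite{Ths} to exclude flat bands in periodic media. The idea of bounding a density of states by combining harmonic polynomials with unique continuation is due to Bourgain and Klein \cite{BK}. The averaging over one-particle moves in Section \ref{S:one} is related to Thoma's method for Coulomb gases \cite{Th}.

\smallskip
Section \ref{S:prel} fixes notation. Section \ref{S:one} describes the potential felt by one electron, and Section \ref{S:dip} contains the estimates on the dipole matrix. The two main theorems are proved in Sections \ref{S:dim} and \ref{S:ent}. Section \ref{S:app} draws consequences for near-optimal plans and for the thermal energy.

\section{Preliminaries and notations}\label{S:prel}

We always assume $N\ge2$ and \eqref{H}, which force $R\ge\frac12$. The letter $C$ denotes constants depending only on $\kappa$, and $\tau_0$ is a sufficiently large constant of this kind. For matrices, $|\cdot|$ is the Hilbert--Schmidt norm and $\|\cdot\|$ the operator norm. Given a plan, we regard $\xx$ as a random variable with that law. We write $\KL$ for relative entropy and $H$ for Shannon entropy.

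Let $w(x)=1/|x|$ and $w_a=\min\{w,1/a\}$, with $w_0=w$. These functions are superharmonic. The cost built from $w_a$ is denoted $c_a$. Let $A_rf(x)$ be the mean of $f$ over $B_r(x)$. By Newton's theorem, $A_rw=w$ outside $B_r$ and $A_rw(x)=(3r^2-|x|^2)/(2r^3)$ inside. Hence
\begin{equation}\label{newton}
\int(w-A_rw)=\frac{2\pi r^2}5,\qquad
w_a-A_rw_a\ge\frac1{2r}\mathbf 1_{\overline B_{r/2}}\quad\text{if }0\le a\le\frac r2 .
\end{equation}

The \emph{dipole matrix} of distinct points $x_1,\dots,x_n$ is the matrix $W$ on $(\R^3)^n$ with blocks
$$
W_{ij}=\nabla^2w(x_i-x_j)\quad(i\ne j),\qquad W_{ii}=0 .
$$
The \emph{pair density} of these points is
$$
\Lambda=\sup_{r>0}\ r^{-3}\,\#\{(i,j):\ i\ne j,\ |x_i-x_j|\le r\}.
$$

\begin{lem}\label{L:l2}
Let $x_1,\dots,x_n\in\R^3$, $s>0$ and $m_j=\#\{k:|x_k-x_j|\le2s\}$. Then for all $u\in(\R^3)^n$,
$$
\sum_{i:\,m_i=1}\Big|\sum_{j\ne i}\nabla^2w(x_i-x_j)u_j\Big|^2\le Cs^{-6}\sum_jm_j|u_j|^2 .
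$$
\end{lem}

\begin{proof}
Let $p=|B_s|^{-1}\sum_ju_j\mathbf 1_{B_s(x_j)}$ and $\Psi=\nabla^2w*p$, in the sense of distributions. By Plancherel's theorem, $\|\Psi\|_2^2\le C\|p\|_2^2\le Cs^{-3}\sum_jm_j|u_j|^2$. The balls $B_s(x_i)$ with $m_i=1$ are disjoint. By Newton's theorem the mean of $\Psi$ over such a ball is $\sum_{j\ne i}\nabla^2w(x_i-x_j)u_j-s^{-3}u_i$. The claim follows from Jensen's inequality.
\end{proof}

\section{The potential felt by one electron}\label{S:one}

We treat two situations together.

\smallskip
\noindent{\it Zero temperature:} $T=a=0$, and $\gamma$ is any optimal plan. By \cite{BCD} there is a bounded Lipschitz function $\varphi$ with $\sum_i\varphi(x_i)\le c(\xx)$ everywhere, and with equality almost everywhere for every optimal plan. Put
$$
v(y)=\sup_{\xx'\in\overline B_R^{\,N-1}}\Big\{\sum_{j\ge2}\varphi(x_j)-c(y,\xx')\Big\},\qquad \xx'=(x_2,\dots,x_N).
$$

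\noindent{\it Positive temperature:} $0<T\le1$, $0<a\le1$, and $\gamma=\gamma_{T,a}$ minimizes \eqref{FT} with $c_a$ in place of $c$. Since $c_a$ is bounded, \cite{CL} gives bounded $\varphi_1,\dots,\varphi_N$ such that $\exp((\sum_i\varphi_i(x_i)-c_a)/T)\,\rho^{\otimes N}$ belongs to $\Pi(\rho)$. This plan is the unique minimizer. It is therefore symmetric, and we may replace each $\varphi_i$ by their mean $\varphi$. Put
$$
v(y)=T\log\int\exp\Big(\frac{\sum_{j\ge2}\varphi(x_j)-c_a(y,\xx')}T\Big)\dd\rho^{\otimes(N-1)}(\xx') .
$$
Let $P_y$ be the probability measure proportional to this integrand. It is defined for all $y\in\R^3$, and $P_{x_1}$ is the conditional law of $\xx'$ given $x_1$.

\smallskip
In both situations, the energy needed to move electron $i$ to $y$ is
$$
f_i(y)=v(y)-v(x_i)+U_i(y)-U_i(x_i),\qquad U_i(y)=\sum_{j\ne i}w_a(y-x_j).
$$

\begin{lem}\label{L:v}
The function $v$ is continuous, and $\Delta v=4\pi\nu$ for a nonnegative measure $\nu$ of mass at most $N$. Moreover:

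a) If $T=0$, all optimal plans are concentrated on a Borel set $\Gamma\subset\overline B_R^{\,N}$ with the following properties. For $\xx\in\Gamma$ we have $c(\xx)+\sum_iv(x_i)=0$ and $f_i\ge0$ on $\R^3$, and $v$ is twice differentiable at each $x_i$ in the sense of Alexandrov.

b) If $T>0$, then for all $x_1,y\in\R^3$,
\begin{equation}\label{gibbs}
\int f_1(y)\dd P_{x_1}=T\KL(P_{x_1}|P_y)\ge0,\qquad \int f_1(y)_-\dd P_{x_1}\le T .
\end{equation}
\end{lem}

\begin{proof}
a) The function $v$ is bounded below: fix $N$ distinct points of $B_R$ and let $\xx'$ consist of all but the one nearest to $y$. Terms in which some $x_j$ is very close to $y$ therefore play no role. So $v$ is locally a supremum of harmonic functions with uniformly bounded derivatives. It is thus semiconvex and subharmonic, and Alexandrov's theorem applies.

Let $\Gamma$ be the set of $\xx\in\overline B_R^{\,N}$ with $\sum_i\varphi(x_i)=c(\xx)$ and with all $x_i$ Alexandrov points. We have $v\le-\varphi$ everywhere. For $\xx\in\Gamma$, the points $(x_j)_{j\ne i}$ attain the supremum defining $v(x_i)=-\varphi(x_i)$. Using them as competitors for $v(y)$ gives $f_i(y)\ge0$.

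b) We have $\mathrm dP_y/\mathrm dP_{x_1}=e^{-f_1(y)/T}$. This gives \eqref{gibbs}, because $z_-\le Te^{-z/T}$. Average the first inequality over $y\in B_r(x_1)$. Since $U_1$ is superharmonic, we obtain $A_rv(x_1)\ge v(x_1)$. So the Lipschitz function $v$ is subharmonic.

In both cases $|\nabla v(y)|\le N(|y|-R)^{-2}$ for large $|y|$. Gauss's theorem then gives $\nu(\R^3)\le N$.
\end{proof}

Define the nonnegative quantities
$$
d_r=A_rv-v=(w-A_rw)*\nu,\qquad q_i(r)=U_i(x_i)-A_rU_i(x_i).
$$
Then $A_rf_i(x_i)=d_r(x_i)-q_i(r)$, and this has nonnegative expectation. By \eqref{H} and \eqref{newton},
\begin{equation}\label{meanq}
\E\,q_i(r)\le\E\,d_r(x_i)\le Cr^2,\qquad \E\,\#\{j:|x_j-x_i|\le2\}\le C .
\end{equation}
The stiffness of the well around $x_i$ and the number of its neighbours are both controlled by
$$
\alpha_i=\sup\Big\{r^{-2}\big(A_r|f_i|(x_i)+q_i(r)\big):\ r\in2^{\mathbb Z},\ r\ge\sqrt T\Big\}.
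$$

\begin{lem}\label{L:alpha}
Assume $a\le\sqrt T/2$. Then $\Prob(\alpha_i>\lambda)\le C/\lambda$ for all $\lambda>0$, and
\begin{equation}\label{count}
\#\{j\ne i:|x_j-x_i|\le r\}\le128\,\alpha_i\,r^3\qquad\text{for all }r>0\text{ with }r\ge\sqrt T .
\end{equation}
\end{lem}

\begin{proof}
We have $A_r|f_i|(x_i)+q_i(r)=d_r(x_i)+2A_r(f_i)_-(x_i)$. The first term is at most $Cr^2\mathcal M\nu(x_i)$, where $\mathcal M$ is the Hardy--Littlewood maximal function, and
$$
\Prob(\mathcal M\nu(x_i)>\lambda)\le N^{-1}|\{\mathcal M\nu>\lambda\}|\le C/\lambda .
$$
The second term vanishes if $T=0$. Otherwise its mean is at most $2T$, and the sum of $T/r^2$ over the admissible $r$ is at most $\frac43$. Markov's inequality gives the first claim. For \eqref{count}, take $s\in2^{\mathbb Z}\cap[2r,4r)$. By \eqref{newton}, the count is at most $2s\,q_i(s)\le2\alpha_is^3$.
\end{proof}

Let $\tau\ge\tau_0$ satisfy $1/\tau\ge\sqrt T$, and let $\varepsilon_0$ be a small absolute constant. We call the index $i$ \emph{good} if $\alpha_i\le\varepsilon_0\tau^3$, and \emph{bad} otherwise. By \eqref{count}, a good electron has no other electron within distance $4/\tau$. Also by \eqref{count}, the pair density $\Lambda_{\rm good}$ of the good electrons is at most $128\sum_{i\text{ good}}\alpha_i$. Hence
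\begin{equation}\label{good}
\E\,\#\{\text{bad indices}\}\le CN\tau^{-3},\qquad \E\,\Lambda_{\rm good}\le CN\log\tau .
\end{equation}

\section{Unique continuation for point dipoles}\label{S:dip}

In this section $\tau\ge\tau_0$, and $x_1,\dots,x_n$ are arbitrary points of $\overline B_R$ at mutual distances at least $1/\tau$. In particular $n\le C(\tau R)^3$. Let $W$ be their dipole matrix and $\Lambda$ their pair density.

Choose $t\in[\tau,2\tau]$ and a unit vector $e$ at random, so that $te$ is uniformly distributed in the shell $\{\tau\le|k|\le2\tau\}$. Put
$$
(Su)_i=\exp(t\,e\cdot x_i)\,u_i,\qquad J_e=\tfrac16(\Id-3e\otimes e).
$$
We let $J_e$ act on each component $u_i$, and note that $|J_eu|\ge|u|/6$.

\begin{prop}\label{P:one}
For $1/\tau\le\theta\le1$ there is a subspace $V\subset(\R^3)^n$, depending on $(t,e)$, such that
$$
|S(W-t^3J_e)u|\le\theta\tau^3|Su|\qquad\text{for all }u\in V,
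$$
and
$$
\E\codim V\le C\big(\tau^2R^2+\theta^{-2}\tau^{-3}\Lambda\log(\tau R)\big).
$$
\end{prop}

The weights in $S$ vary by a factor exponential in $R$. The next statement has constants independent of $R$.

\begin{prop}\label{P:slab}
If $\tau^8\le R$, there is a subspace $V\subset(\R^3)^n$ with
$$
\codim V\le C\big(\tau^{-2}(n+R^3)+\tau^{-3}\Lambda\log\tau\big)
$$
such that $|u|\le e^{3\tau^9}|(W-D)u|$ for all $u\in V$ and all block diagonal matrices $D$ with $\|D\|\le\tau^3/20$.
\end{prop}

\subsection{Splitting the Coulomb kernel}

Write $y=(y',y_3)\in\R^2\times\R$. For $y_3\ne0$,
\begin{equation}\label{weyl}
w(y)=\frac1{2\pi}\int_{\R^2}e^{i\xi\cdot y'-|\xi||y_3|}\,\frac{\mathrm d\xi}{|\xi|}.
\end{equation}
Following Faddeev, we put
$$
h(y)=\frac1{2\pi}\int_{|\xi|<1}e^{i\xi\cdot y'-|\xi|y_3}\,\frac{\mathrm d\xi}{|\xi|},\qquad g=w-h .
$$
The function $h$ is real and harmonic on all of $\R^3$, and
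$$
\nabla^2h(0)=\operatorname{diag}(-\tfrac16,-\tfrac16,\tfrac13)=-J_{e_3}.
$$
Let $O$ be a uniformly random rotation, independent of $t$, and take $e=O^{-1}e_3$. Then $w(x)=t\,h(tOx)+t\,g(tOx)$. Let $W^h$ and $W^g$ be the matrices of Hessians of these two terms at the points $x_i-x_j$. We include the diagonal blocks in $W^h$, and set $W^g_{ii}=0$. Since $W$ has zero diagonal,
\begin{equation}\label{split}
W=t^3J_e+W^h+W^g .
\end{equation}
The next two lemmas say that $W^h$ is nearly of low rank and that $SW^gS^{-1}$ is small on average.

For $\sigma\ge\tau$, call a family $(u_j)_{j\in\mathcal I}$ \emph{$\sigma$-screened} if $\sum_{j\in\mathcal I}u_j\cdot\nabla q(x_j)=0$ for all harmonic polynomials $q$ of degree at most $\lceil30\sigma R\rceil$. These are at most $C\sigma^2R^2$ linear conditions.

\begin{lem}\label{L:low}
Let $p(x)=\int e^{\zeta\cdot x}\dd\mu(\zeta)$, where $\mu$ is a complex measure of total variation at most $2\sigma$ on $\{\zeta\in\mathbb C^3:\zeta\cdot\zeta=0,\ |\zeta|\le3\sigma\}$. If $(u_j)_{j\in\mathcal I}$ is $\sigma$-screened, then for $x\in\overline B_R$,
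$$
\Big|\sum_{j\in\mathcal I}\nabla^2p(x-x_j)u_j\Big|\le C\sigma^3e^{-10\sigma R}\sum_{j\in\mathcal I}|u_j| .
$$
\end{lem}

\begin{proof}
The Taylor polynomial of $p$ of degree $l=\lceil30\sigma R\rceil$ is harmonic, so it contributes nothing to the sum. On $\overline B_{2R}$ the Hessian of the remainder is at most
$$
C\sigma^3\sum_{m\ge l-1}\frac{(6\sigma R)^m}{m!}\le C\sigma^3\exp(-l+6e\sigma R)\le C\sigma^3e^{-10\sigma R}. \qedhere
$$
\end{proof}

The lemma applies to $p=t\,h(tO\,\cdot)$ for every $\sigma\ge\tau$. Since $\|S\|\|S^{-1}\|\le e^{4\tau R}$, every $\sigma$-screened $u$ satisfies
\begin{equation}\label{Wh}
|SW^hu|\le Cn\sigma^3e^{-6\sigma R}|Su|\le\tfrac1{40}\tau^2|Su| .
\end{equation}

\begin{lem}\label{L:HS}
For every $\ell>0$,
$$
\E\sum_{i\ne j}\big|(SW^gS^{-1})_{ij}\big|^2\,\mathbf 1_{\{|e\cdot(x_i-x_j)|\le\ell\}}\le C\tau^3\Lambda\log(2+\tau\ell).
$$
\end{lem}

\begin{proof}
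Let $\Phi(y)=e^{2y_3}|\nabla^2g(y)|^2$. For $y_3\ge1$, only the frequencies $|\xi|>1$ of \eqref{weyl} remain in $g$. Plancherel's theorem gives
$$
\int\Phi(y',y_3)\dd y'=8\pi\int_1^\infty k^3e^{-2(k-1)y_3}\dd k\le\frac C{y_3}.
$$
For $y_3\le1$ we treat $h$ and $w$ separately:
$$
e^{2y_3}\int|\nabla^2h(y',y_3)|^2\dd y'=8\pi\int_0^1k^3e^{2(1-k)y_3}\dd k\le\frac C{1+|y_3|},
$$
and $\nabla^2w$ is square integrable on $\{|y|\ge1\}$. Hence the integral of $\Phi$ over $\Omega=\{|y|\ge1,\ |y_3|\le2\tau\ell\}$ is at most $C\log(2+\tau\ell)$.

Let $r_{ij}=|x_i-x_j|$. The point $y=tO(x_i-x_j)$ is uniformly distributed in the shell $\{\tau r_{ij}\le|y|\le2\tau r_{ij}\}$, which lies in $\{|y|\ge1\}$. Moreover $|(SW^gS^{-1})_{ij}|^2=t^6\Phi(y)$. The expectation is therefore at most
$$
C\tau^3\int_\Omega\Phi(y)\sum_{i\ne j}r_{ij}^{-3}\,\mathbf 1_{\{|y|/2\tau\le r_{ij}\le|y|/\tau\}}\dd y .
$$
The inner sum is at most $8\Lambda$.
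\end{proof}

\subsection{Proofs of Propositions \ref{P:one} and \ref{P:slab}}

A matrix $M$ has at most $|M|^2/\lambda^2$ singular values larger than $\lambda$. So $|Mu|\le\lambda|u|$ on a subspace of codimension at most $|M|^2/\lambda^2$.

\begin{proof}[Proof of Proposition \ref{P:one}]
Apply this remark to $M=SW^gS^{-1}$ and $\lambda=\theta\tau^3/2$, and use Lemma \ref{L:HS} with $\ell=2R$. Require in addition that $u$ be $\tau$-screened. Then \eqref{split} and \eqref{Wh} give the claim.
\end{proof}

\begin{proof}[Proof of Proposition \ref{P:slab}]
Put $\ell=\tau^8$, $b=\tau^6$ and $\sigma=6\tau^3$. Let $z$ be uniform in $[0,\ell)$ and independent of $(t,O)$. For $s\in\mathbb Z$, the $s$-th \emph{slab} is the set of indices $i$ with $e\cdot x_i-z\in[s\ell+b,(s+1)\ell)$. A superscript $s$ denotes restriction to this slab. At most $4R/\ell$ slabs are nonempty.

We define $V$ by three groups of linear conditions:
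\begin{itemize}
\item $u_i=0$ if $i$ lies in no slab;
\item each $u^s$ is $\sigma$-screened;
\item each $u^s$ lies in the subspace, given by the remark above, on which $|S(W^g)^su^s|\le\frac1{40}\tau^3|Su^s|$.
\end{itemize}
The expected numbers of conditions are at most $3n\tau^{-2}$, $C\sigma^2R^3/\ell\le C\tau^{-2}R^3$ and, by Lemma \ref{L:HS}, $C\tau^{-3}\Lambda\log\tau$. We fix $(t,O,z)$ for which the total does not exceed its mean.

Let $u\in V$. By \eqref{split} and \eqref{Wh}, applied within one slab,
$$
|S(W^s-D^s)u^s|\ge\big(\tfrac16-\tfrac1{20}-\tfrac1{20}\big)\tau^3|Su^s|\ge|Su^s| .
$$
In a slab the weights vary by a factor at most $e^{2\tau\ell}$. Hence
\begin{equation}\label{inslab}
|(W^s-D^s)u^s|\ge e^{-2\tau^9}|u^s| .
\end{equation}

It remains to bound the interaction between different slabs. For two given slabs, $e\cdot(x_i-x_j)$ has a fixed sign and modulus at least $b$. Take a smooth $\chi:[0,\infty)\to[0,1]$ equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$. Insert $1=\chi(|\xi|/\sigma)+(1-\chi(|\xi|/\sigma))$ into \eqref{weyl}, in the coordinates $y=Ox$.

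Because the sign of $y_3$ is fixed, the first part has the form required in Lemma \ref{L:low}. Its total contribution to $Wu$ has norm at most $Cn\sigma^3e^{-10\sigma R}|u|\le e^{-3\tau^9}|u|$.

The second part is $\sigma\psi(\sigma Ox)$, where $\psi$ is given by \eqref{weyl} with the factor $1-\chi(|\xi|)$. Four integrations by parts in $\xi$ give
$$
|\nabla^2\psi(y)|\le Ce^{-|y_3|/2}(1+|y|)^{-4}\qquad\text{for }|y_3|\ge1 .
$$
The points are $1/\sigma$-separated, so by Schur's test this part has operator norm at most $C\sigma^3e^{-\sigma b/2}\le C\tau^9e^{-3\tau^9}$.

With \eqref{inslab} we obtain
$$
|(W-D)u|\ge\big(e^{-2\tau^9}-C\tau^9e^{-3\tau^9}\big)|u|\ge e^{-3\tau^9}|u| . \qedhere
$$
\end{proof}

\section{The dimension of optimal plans}\label{S:dim}

Throughout this section $T=0$. We call a set \emph{$k$-rectifiable} if it is covered by countably many Lipschitz images of subsets of $\R^k$. Such a set has Hausdorff and packing dimension at most $k$.

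\begin{thm}\label{T:dim}
Assume \eqref{H}. There are a Borel set $\Gamma$, on which every optimal plan is concentrated, and a Borel function $m:\Gamma\to\{0,\dots,3N\}$ such that $\{m\le k\}$ is $k$-rectifiable for every $k$, and:

a) $m\le CN^{12/13}\log N$ everywhere on $\Gamma$;

b) $\int m\dd\gamma\le CN^{4/5}\log N$ for every optimal plan $\gamma$.
\end{thm}

We add three comments.

1) The map $\xx\mapsto\frac1N\sum_i\delta_{x_i}$ is Lipschitz for the Wasserstein distance. So a) also bounds the dimension of the mixing measure which represents a symmetric optimal plan in \cite{CFV}.

2) The bound of \cite{Pa12} is the codimension $k$ of a subspace on which a quadratic form with blocks $a_{ij}W_{ij}$, $a_{ij}\in\R$, is definite. These blocks are trace free. So the restrictions of the form to the three copies $\{(s_ie_l)_i:s\in\R^N\}$, $l=1,2,3$, of $\R^N$ add up to zero. They have the same strict sign on a subspace of codimension at most $3k$, which forces $k\ge N/3$.

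3) The theorem concerns a set of full measure. We make no claim about the closed support, and we do not know the optimal exponents.

\subsection{Reduction to linear algebra and the bound in the mean}

Take $\Gamma$ from Lemma \ref{L:v}. For $\xx\in\Gamma$, let $W$ be the dipole matrix of $\xx$, and let $D$ be block diagonal with $D_i=\nabla^2f_i(x_i)$. We define
$$
m(\xx)=\dim\ker(W-D).
$$
Since $f_i\ge0=f_i(x_i)$, we have $\nabla v(x_i)+\nabla U_i(x_i)=0$ on $\Gamma$. Subtract these equations for $\xx$ and for $\xx+u\in\Gamma$. Alexandrov's expansion of $\nabla v$ at the $x_i$ gives
$$
(W-D)u=o(|u|)\qquad\text{as }u\to0,\ \xx+u\in\Gamma .
$$
Fix a countable dense family of $k$-dimensional subspaces $Z\subset\R^{3N}$, with orthogonal projections $\pi_Z$. If $m(\xx)\le k$, there are then $Z$ and an integer $l$ such that $|\pi_Zu|\ge|u|/2$ whenever $\xx+u\in\Gamma$ and $|u|<1/l$. Sort the points of $\{m\le k\}$ according to $(Z,l)$, and cut each class into pieces of diameter less than $1/l$. On each piece $\pi_Z$ has a Lipschitz inverse. This proves rectifiability.

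\begin{proof}[Proof of Theorem \ref{T:dim} b)]
The matrices $D_i$ are nonnegative, so
$$
\|D_i\|\le\operatorname{tr}D_i=\lim_{r\to0}10r^{-2}A_rf_i(x_i)\le10\alpha_i .
$$
For good $i$ this is at most $\tau^3/20$. Apply Proposition \ref{P:one} to the good electrons, with $\theta=\frac1{20}$, and choose $(t,e)$ with $\codim V$ at most its mean. Suppose $u\in\ker(W-D)$ vanishes at the bad indices and its remaining part lies in $V$. On the good indices we then have
$$
\big(\tfrac16-\tfrac1{20}\big)\tau^3|Su|\le|S(D-t^3J_e)u|=|S(W-t^3J_e)u|\le\tfrac1{20}\tau^3|Su| ,
$$
so $u=0$. Thus $m(\xx)\le3\,\#\{\text{bad indices}\}+\codim V$. By \eqref{good},
$$
\int m\dd\gamma\le C\big(\tau^2N^{2/3}+N\tau^{-3}\log\tau\,\log(\tau R)\big).
$$
Take $\tau=\tau_0+N^{1/15}(\log N)^{2/5}$.
\end{proof}

\subsection{End of the proof of Theorem \ref{T:dim}}

In a rare configuration most indices may be bad. To prove a) we need a pointwise bound on close pairs, and a way to handle large blocks $D_i$.

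\begin{lem}\label{L:pairs}
For every $\xx\in\Gamma$ and $r>0$, the number of pairs $i\ne j$ with $|x_i-x_j|\le r$ is at most $CN\max\{r,r^3\}$.
\end{lem}

\begin{proof}
Let $U=w*N\rho$ and $\mathcal D=\frac N2\int U\rho$, and put $\mathcal J(\xx)=c(\xx)-\sum_iU(x_i)+\mathcal D$. We use Onsager's smearing argument, as in \cite{LN}. The Coulomb energy of $|B_1|^{-1}\sum_i\mathbf 1_{B_1(x_i)}-N\rho$ is nonnegative. Also $A_1A_1w\le A_1w\le\frac32$, and $U-A_1U\le C$ by \eqref{newton}. Therefore
\begin{equation}\label{onsager}
\mathcal J(\xx)\ge\sum_{i<j}(w-A_1w)(x_i-x_j)-CN .
\end{equation}
Integrating against an optimal plan gives $F_0-\mathcal D\ge-CN$.

For $\xx\in\Gamma$ we have $\sum_iv(x_i)=-c(\xx)$, and so $N\int v\rho=-F_0$. Summing the inequalities $\int f_i\,\rho\ge0$ over $i$ gives
$$
0\le-F_0+c(\xx)+\sum_iU(x_i)-2c(\xx).
$$
Thus $\mathcal J(\xx)\le\mathcal D-F_0\le CN$. For $|x|\le\frac12$ we have $(w-A_1w)(x)\ge1/(4|x|)$, so \eqref{onsager} proves the lemma for $r\le\frac12$.

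It follows that the occupation numbers $N_Q$ of a grid of cubes of side $\frac14$ satisfy $\sum_QN_Q^2\le CN$. For $r>\frac12$ the number of pairs is at most $Cr^3\sum_QN_Q^2$.
\end{proof}

\begin{lem}\label{L:res}
Let $D_0$ be any symmetric $3\times3$ matrix, and let $(t,e)$ be as in Section \ref{S:dip}. The probability that $t^3J_e-D_0$ has an eigenvalue of modulus less than $2\theta\tau^3$ is at most $C\theta$.
\end{lem}

\begin{proof}
We may assume $\theta\le\frac1{48}$. The pair $(s,e)$, with $s=(t/\tau)^3$, is uniform on $[1,8]\times\mathbb S^2$. Let $\lambda(s,e)$ be one of the three ordered eigenvalues of $J_e-D_0/(\tau^3s)$. It suffices to bound the measure of $\{|\lambda|<2\theta\}$.

The function $\lambda$ is Lipschitz, and off a null set its multiplicity is locally constant. There, for a unit eigenvector $\xi$ and $\beta=e\cdot\xi$, first order perturbation theory gives
$$
s\,\partial_s\lambda=\tfrac16(1-3\beta^2)-\lambda,\qquad|\nabla_e\lambda|^2=\beta^2(1-\beta^2).
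$$
Suppose $|\lambda|\le\frac1{24}$. If $\frac16\le\beta^2\le\frac12$, the second quantity is at least $\frac5{36}$. Otherwise the first has modulus at least $\frac1{24}$. So $|\nabla\lambda|\ge1/C$.

The level set $\{\lambda=z\}$ lies in the zero set of $\det(sJ_e-\tau^{-3}D_0-zs\,\Id)$. This polynomial in $(s,e)$ has bounded degree, and for all but finitely many $z$ it does not vanish identically on $[1,8]\times\mathbb S^2$. By the Crofton formula the level set then has area at most $C$. The coarea formula finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:dim} a)]
Fix $\xx\in\Gamma$, and put $\tau=\tau_0+N^{5/39}$ and $\theta=\tau^{-3/5}$. Discard the electrons having a neighbour within distance $\theta$. By Lemma \ref{L:pairs} there are at most $CN\theta$ of them, and the remaining ones have pair density $\Lambda\le CN\theta^{-2}$. Apply Proposition \ref{P:one} to the remaining ones. Since $\theta^{-4}\tau^{-3}=\theta$,
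$$
\E\codim V\le C\big(\tau^2N^{2/3}+N\theta\log N\big).
$$
Call $i$ resonant if $t^3J_e-D_i$ has an eigenvalue of modulus less than $2\theta\tau^3$. By Lemma \ref{L:res}, the expected number of resonant indices is at most $CN\theta$.

Let $u\in\ker(W-D)$ vanish at the discarded and at the resonant indices, and let its restriction to the remaining electrons lie in $V$. On these electrons,
$$
2\theta\tau^3|Su|\le|S(D-t^3J_e)u|=|S(W-t^3J_e)u|\le\theta\tau^3|Su| ,
$$
so $u=0$. Averaging the number of conditions over $(t,e)$ gives
$$
m(\xx)\le C\big(\tau^2N^{2/3}+N\tau^{-3/5}\log N\big)\le CN^{12/13}\log N . \qedhere
$$
\end{proof}

\section{Entropic regularization, uniformly in $N$}\label{S:ent}

\begin{thm}\label{T:DP}
Assume \eqref{H}. For all $N\ge2$ and $0<T<1$, with $\eta$ as in \eqref{eta},
$$
\big(\tfrac32-C\eta\big)NT\log\tfrac1T\le F_T-F_0\le\tfrac32NT\log\tfrac1T+CNT .
$$
The upper bound also holds for $T=1$.
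\end{thm}

Let $F_{T,a}$ be the minimum \eqref{FT} for the cost $c_a$. The set $\Pi(\rho)$ is narrowly compact, $\Ent$ is lower semicontinuous, and the continuous costs $c_a$ increase to $c$. So $F_{T,a}\uparrow F_T$ as $a\downarrow0$, for each $T\ge0$. It therefore suffices to estimate $F_{T,a}-F_{0,a}$ uniformly for small $a$.

For $\delta\in2^{\mathbb Z}$, let $[x]_\delta$ be the cube of the grid $\delta\mathbb Z^3$ containing $x$, and let $[\xx]_\delta=([x_i]_\delta)_i$. By the chain rule for relative entropy,
\begin{equation}\label{chain}
\Ent(\gamma)=NH([x_1]_\delta)-H([\xx]_\delta)+\mathcal R_\delta,
\end{equation}
where
$$
\mathcal R_\delta=\E\KL\Big(\gamma(\,\cdot\,|[\xx]_\delta)\ \Big|\ \bigotimes_i\rho(\,\cdot\,|[x_i]_\delta)\Big)\ge0 .
$$
By \eqref{H}, for $\delta\le1$,
\begin{equation}\label{H1}
\log(N\delta^{-3})\le H([x_1]_\delta)\le\log(CN\delta^{-3}).
\end{equation}

\subsection{The upper bound}

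Let $\gamma=\gamma_{T,a}$ with $T,a\in(0,1]$, and choose $\delta$ with $\sqrt T/2<\delta\le\sqrt T$. Expand $\mathcal R_\delta$ by the chain rule, one electron at a time. Each term is at most the mutual information of $x_1$ and $\xx'$ conditionally on $[x_1]_\delta$. This information is at most $\E\KL(P_{x_1}|\overline P)$ for any measure $\overline P$ that depends only on $[x_1]_\delta$. We take for $\overline P$ the Lebesgue average of $P_y$ over that cube. The cube lies in $B_{2\delta}(x_1)$, so convexity, \eqref{gibbs} and \eqref{meanq} give
$$
\frac{\mathcal R_\delta}N\le\frac CT\,\E\,A_{2\delta}f_1(x_1)\le\frac CT\,\E\,d_{2\delta}(x_1)\le C .
$$
Let $N_Q$ be the occupation numbers of the unit cubes. Given these, all arrangements of the labels are equally likely, by symmetry. Using $\log N_Q!\le N_Q^2$ and \eqref{meanq},
$$
H([\xx]_\delta)\ge H([\xx]_1)\ge\E\log\frac{N!}{\prod_QN_Q!}\ge N\log N-CN .
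$$
With \eqref{chain} and \eqref{H1} we obtain $\Ent(\gamma_{T,a})\le\frac32N\log\frac1T+CN$.

The function $t\mapsto F_{t,a}$ is concave, and $\Ent(\gamma_{t,a})$ is a supergradient at $t$. It is continuous at $0$, because $c_a$ is continuous and plans of finite entropy are dense in $\Pi(\rho)$. Hence $F_{T,a}-F_{0,a}=\int_0^T\Ent(\gamma_{t,a})\dd t$, which gives the upper bound.

\subsection{The entropy gained by refining the grid}

Refining the grid by a factor $K$ could add $3N\log K$ to the entropy of $[\xx]_\delta$. We show that above the thermal length $\sqrt T$ it adds much less.

\begin{prop}\label{P:step}
Let $\tau_0\le\tau\le R^{1/8}$ and $K=2^{\lceil\tau^{11}\rceil}$. Let $\delta\in2^{\mathbb Z}$ satisfy $\delta\le1/K$ and $\delta':=\delta/K\ge\sqrt T$. If $0<a\le\sqrt T/2$, then under $\gamma_{T,a}$,
$$
H\big([\xx]_{\delta'}\,\big|\,[\xx]_\delta\big)\le CN\tau^{-2}\log K .
$$
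\end{prop}

\begin{proof}
{\it Step 1: revealing the bad electrons.} Let $\mathcal I$ be the set of bad indices if
\begin{equation}\label{regular}
\#\{(i,j):|x_i-x_j|\le2\}\le\tau^2N ,
\end{equation}
and let $\mathcal I=\{1,\dots,N\}$ otherwise. By \eqref{meanq} and \eqref{good}, $\E|\mathcal I|\le CN\tau^{-2}$. Put
$$
Y=\big([\xx]_\delta,\ \mathcal I,\ ([x_j]_{\delta'})_{j\in\mathcal I}\big).
$$
Then
\begin{equation}\label{HY}
H(Y\,|\,[\xx]_\delta)\le N\log2+3\,\E|\mathcal I|\log K\le CN\tau^{-2}\log K .
\end{equation}

Fix a value of $Y$ for which $G=\{1,\dots,N\}\setminus\mathcal I$ is nonempty. Let $\mathcal C$ be the set of configurations in $\overline B_R^{\,N}$ with this value. They all satisfy \eqref{regular} and have $G$ as their set of good indices. Choose $\xx^0\in\mathcal C$ for which $\Lambda_{\rm good}$ is within $1$ of its infimum over $\mathcal C$. Let $W$ be the dipole matrix of $(x_i^0)_{i\in G}$. Let $V$ be the subspace given by Proposition \ref{P:slab}, and $k=k(Y)$ its codimension, with $k=0$ if $G$ is empty. By the choice of $\xx^0$ and \eqref{good},
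\begin{equation}\label{Ek}
\E\,k\le C\big(N\tau^{-2}+N\tau^{-3}\log^2\tau\big)\le CN\tau^{-2}.
\end{equation}

{\it Step 2: a linear relation.} Let $\xx,\tilde\xx\in\mathcal C$ and $u=\tilde\xx-\xx$. We claim that there is a block diagonal $D$ with $\|D\|\le\tau^3/20$ and
\begin{equation}\label{lin}
|(W-D)u_G|\le C\tau^4\sqrt N\,\delta' .
\end{equation}
Let $i\in G$, and let $r\in2^{\mathbb Z}$ be minimal with $r\ge\max\{2|u_i|,\delta'\}$. Then $\sqrt T\le r\le C\delta$, and $\delta$ is much smaller than $1/\tau$. Mark with a tilde the objects attached to $\tilde\xx$.

The potential $v$ cancels in $f_i-\tilde f_i$, which equals $U_i-\tilde U_i$ up to a constant. This function is harmonic in $B_{r/2}(x_i)$, and that ball lies in $B_r(x_i)\cap B_r(\tilde x_i)$. As $i$ is good for both configurations,
$$
A_{r/2}|f_i-\tilde f_i|(x_i)\le16\,\varepsilon_0\tau^3r^2 .
$$
If $\varepsilon_0$ is small enough, the gradient estimate for harmonic functions gives
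\begin{equation}\label{grad}
|\nabla(U_i-\tilde U_i)(x_i)|\le\tfrac1{20}\tau^3\big(|u_i|+\delta'\big).
\end{equation}

On the other hand, $\sum_{j\ne i}|x_i^0-x_j^0|^{-4}\le C\tau^4$ by \eqref{count}, and $\delta^2\le\delta'$. Taylor's formula yields
$$
\nabla(U_i-\tilde U_i)(x_i)=(Wu_G)_i+\sum_{j\in\mathcal I}\nabla^2w(x_i^0-x_j^0)u_j+O(\tau^4\delta').
$$
For $j\in\mathcal I$ we have $|u_j|\le\sqrt3\,\delta'$. By Lemma \ref{L:l2} with $s=1/\tau$ and by \eqref{regular}, the sums over $\mathcal I$ form a vector, indexed by $i\in G$, of norm at most $C\tau^4\sqrt N\delta'$.

With \eqref{grad} we get $Wu_G=y+y'$, where $|y_i|\le\frac1{20}\tau^3|u_i|$ for each $i$ and $|y'|\le C\tau^4\sqrt N\delta'$. Taking $D_i=y_i\otimes u_i/|u_i|^2$, or $D_i=0$ if $u_i=0$, proves \eqref{lin}.

\smallskip
{\it Step 3: counting cubes.} Let $\pi$ be the orthogonal projection onto $V^\perp$. The vectors $\pi(\xx-\xx^0)_G$, $\xx\in\mathcal C$, lie in a $k$-dimensional ball of radius $\sqrt{3N}\delta$. So $\mathcal C$ splits into at most $(CK)^k$ pieces such that $|\pi u_G|\le\sqrt N\delta'$ for any two configurations of the same piece.

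By Lemma \ref{L:l2}, $\|W\|\le C\tau^3$. Apply Proposition \ref{P:slab} to $u_G-\pi u_G$ and use \eqref{lin}. It follows that each piece has diameter at most $e^{4\tau^9}\sqrt N\delta'$. A ball of radius $\sqrt N$ in $\R^{3N}$ has volume at most $C^N$, so each piece meets at most $e^{CN\tau^9}$ cubes of side $\delta'$. By \eqref{Ek},
$$
H([\xx]_{\delta'}\,|\,Y)\le\E\,k\,\log(CK)+CN\tau^9\le CN\tau^{-2}\log K .
$$
Adding \eqref{HY} completes the proof.
\end{proof}

\subsection{End of the proof of Theorem \ref{T:DP}}

Put $L=\log\frac1T$ and $\tau=\min\{R^{1/8},L^{1/13}\}$. If $\tau<\tau_0$, then $\eta\ge1/C$ and the lower bound follows from $F_T\ge F_0$. Otherwise $\tau^{-2}\le C\eta$, and the number $K$ of Proposition \ref{P:step} satisfies $\log K\le\tau^{11}\le\tau^{-2}L$.

Let $l\ge1$ be the largest integer with $K^{-l}\ge\sqrt T$, so that
$$
\tfrac12L-\log K\le l\log K\le\tfrac12L .
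$$
Let $0<a\le\sqrt T/2$. By \eqref{H1}, $H([\xx]_{1/K})\le N\log(CNK^3)$. Applying Proposition \ref{P:step} at the scales $K^{-1},\dots,K^{-(l-1)}$ gives
$$
H([\xx]_{K^{-l}})\le N\log N+CN\tau^{-2}L .
$$
Now \eqref{chain} and \eqref{H1}, with $\delta=K^{-l}$, yield
$$
\Ent(\gamma_{T,a})\ge3Nl\log K-CN\tau^{-2}L\ge\big(\tfrac32-C\eta\big)NL .
$$
Since $F_{T,a}-F_{0,a}\ge T\Ent(\gamma_{T,a})$, the lower bound follows as $a\downarrow0$. \qed

\section{Applications}\label{S:app}

\subsection{Near-optimal plans are far from independent}

The few-point marginals of optimal plans become independent as $N\to\infty$ \cite{CFP}. For the full law the opposite is true, and this extends to every plan of nearly minimal cost.

\begin{coro}
Assume \eqref{H} and let $0<T\le1/e$. Every $\gamma\in\Pi(\rho)$ with $\int c\dd\gamma\le F_0+NT$ satisfies
$$
\Ent(\gamma)\ge\big(\tfrac32-C\eta\big)N\log\tfrac1T .
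$$
Some such plan has $\Ent(\gamma)\le\frac32N\big(\log\frac1T+\log\log\frac1T+C\big)$.
\end{coro}

\begin{proof}
We have $T\Ent(\gamma)\ge F_T-F_0-NT$ and $\eta\log\frac1T\ge1$, so the first claim follows from Theorem \ref{T:DP}. For the second, take the minimizer of \eqref{FT} at the temperature $T'=T/(C\log\frac1T)$ with $C$ large. Its excess cost is at most $F_{T'}-F_0\le NT$, and its entropy is at most $(F_{T'}-F_0)/T'$.
\end{proof}

\subsection{The thermal energy and the uniform electron gas}

Let $\gamma_t$ minimize \eqref{FT} at temperature $t$, and let $\mathcal E_t=\int c\dd\gamma_t$. The law of Dulong and Petit assigns to each particle of a classical solid the potential energy $\frac32t$ above the ground state. We obtain it as an average over logarithmic temperature scales; we do not prove it at each single temperature.

\begin{coro}
Assume \eqref{H} and let $0<T\le1/e$. Then
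$$
\bigg|\frac1{\log(1/T)}\int_T^1\frac{\mathcal E_t-F_0}{Nt}\,\frac{\mathrm dt}t-\frac32\bigg|\le C\eta .
$$
\end{coro}

\begin{proof}
The concave function $t\mapsto F_t$ has derivative $\Ent(\gamma_t)$ almost everywhere. So the derivative of $(F_t-F_0)/t$ is $-(\mathcal E_t-F_0)/t^2$. Integrate from $T$ to $1$, and use Theorem \ref{T:DP} at both endpoints.
\end{proof}

Finally, let $\rho$ be uniform on a cube of volume $N$, which is the classical uniform electron gas of \cite{LLS}. Then \eqref{H} holds with $\kappa=(\sqrt3/2)^3$. Let $N\to\infty$ at fixed $T\le1/e$. By Theorem \ref{T:DP}, every limit point of the excess free energy per electron $(F_T-F_0)/N$ equals
$$
\tfrac32\,T\log\tfrac1T\,\Big(1+O\big((\log\tfrac1T)^{-1/7}\big)\Big).
$$
To this order, the gas has the free energy of a harmonic crystal, whatever its ground states may be.

\end{document}
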